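\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\MMM}{\mathbb{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\title{Independence of the existence of tall spaces with a small bottom}
\author{Claude}
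\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Shelah, Soukup and Szentmikl\'ossy constructed in $\ZFC$ a locally compact scattered space of height $\omega_2$ with $\aleph_1$ isolated points. They asked whether $\ZFC$ also provides such a space of height $\omega_3$ with $\aleph_2$ isolated points.

We show that the non-existence of this space is equiconsistent with an inaccessible cardinal. We treat the problem as a question about the sets on which the members of a large family of functions agree. In addition, we use a diagonalization principle of L\"ucke and Souldatos to show that, under $\BPFA$, all heights below $\omega_3$ occur with levels of size $\aleph_1$. Under $\GCH$, in contrast, the heights of spaces with $\aleph_1$ isolated points are bounded below $\omega_3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following invariants of topological spaces.

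\begin{definition}
\begin{enumerate}
\item An \emph{LCS space} is a locally compact, scattered Hausdorff space. Its set of isolated points is denoted by $I(X)$.
\item The $\alpha$-th \emph{level} of such a space $X$ is $I_\alpha(X)=X^{(\alpha)}\setminus X^{(\alpha+1)}$, where $X^{(\alpha)}$ is the $\alpha$-th Cantor--Bendixson derivative. The \emph{height} $\hgt(X)$ is the least $\alpha$ with $I_\alpha(X)=\emptyset$. The \emph{cardinal sequence} of $X$ is $\langle |I_\alpha(X)|:\alpha<\hgt(X)\rangle$.
\end{enumerate}
\end{definition}

How tall can an LCS space with $\kappa$ isolated points be? Ordinals with their order topology realize all heights below $\kappa^+$, and a counting argument shows that the height is less than $(2^\kappa)^+$. So the first case of interest is height $\kappa^+$. Here the main known result is due to Juh\'asz, Shelah, Soukup and Szentmikl\'ossy.

\begin{theorem}[\cite{JSSS}]\label{thm:JSSS}
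\begin{enumerate}
\item If $\kappa^{<\kappa}=\kappa$, then there is an LCS space of height $\kappa^+$ with $\kappa$ isolated points.
\item For every $\alpha<(2^{\aleph_0})^+$, there is an LCS space of height $\alpha$ with countably many isolated points.
\end{enumerate}
\end{theorem}

For $\kappa=\aleph_1$, the first part applies if $\CH$ holds and the second part applies if it fails. Hence $\ZFC$ proves that some LCS space with $\aleph_1$ isolated points has height $\omega_2$, which solved an old problem of Juh\'asz. For $\kappa=\aleph_2$, the two parts miss the case $2^{\aleph_0}\leq\aleph_2<2^{\aleph_1}$. They also say little about larger heights under $\CH$. This led to the following questions.

\begin{question}[{\cite[Problems 3 and 2]{JSSS}}]\label{q:JSSS}
\begin{enumerate}
\item Does $\ZFC$ prove that there is an LCS space of height $\omega_3$ with $\aleph_2$ isolated points?
\item Does $\ZFC$ prove that, for every $\alpha<\omega_3$, there is an LCS space of height $\alpha$ with $\aleph_1$ isolated points?
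\end{enumerate}
\end{question}

The earlier results close to these questions are of two kinds. On the positive side, Mart\'inez \cite{Ma} forced spaces of all heights below $\omega_3$ whose levels have size $\aleph_1$. Mart\'inez and Soukup \cite{MS} showed that each single such height is compatible with $\GCH$, and asked whether all of them together are. On the negative side, Just \cite{Just} showed that no LCS space of height $\omega_2$ has countable levels in the Cohen model (see also \cite{Ku}). Baumgartner and Shelah \cite{BS} showed that, in Mitchell's model, no LCS space has $\omega_1$ levels of size $\aleph_1$ followed by a level of size $\aleph_2$. These non-existence proofs use restrictions on uncountably many levels, while Question \ref{q:JSSS} restricts only the first one. We are not aware of a previous answer to either part.

Our main result answers the first part negatively.

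\begin{theorem}\label{thm:main}
Let $\nu$ be an uncountable cardinal with $\nu^{<\nu}=\nu$, and let $\lambda>\nu$ be inaccessible. Then there is a forcing extension that has no new sequences of ordinals of length less than $\nu$, preserves $\nu^+$, satisfies $\lambda=\nu^{++}$, and in which every LCS space with at most $\nu^+$ isolated points has height less than $\nu^{++}$.
\end{theorem}

Thus the trivial lower bound given by ordinals can be optimal at $\aleph_2$, although it is never optimal at $\aleph_1$. The inaccessible cardinal is necessary (Corollary \ref{cor:equi}). The second part of the question, and the question from \cite{MS}, also have negative answers.

\begin{theorem}\label{thm:second}
\begin{enumerate}
\item If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then there is $\alpha<\omega_3$ such that every LCS space with $\aleph_1$ isolated points has height less than $\alpha$.
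\item Assume the Bounded Proper Forcing Axiom $\BPFA$. Then a sequence of uncountable cardinals with first term $\aleph_1$ is the cardinal sequence of an LCS space if and only if its length is less than $\omega_3$ and its terms are at most $\aleph_2$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{thm:second}(2) comes from work of L\"ucke and Souldatos \cite{LS} on a problem in infinitary logic. They express the existence of a structure of size $\aleph_2$ as a restriction on the \emph{sets of agreement} of $\aleph_2$ functions on $\omega_1$. A diagonalization principle produces such functions, and that principle fails in suitable Cohen extensions. Finite agreement is exactly what is needed to glue many compact spaces over few isolated points, so their principle yields tall spaces. Conversely, the characteristic functions of the compact open subsets of a scattered space must avoid certain patterns of agreement. Theorem \ref{thm:main} does not use the principle itself. It rests on showing that even this weak restriction confines a family of functions to a small inner model.

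In Section \ref{sec:translation}, we extract this restriction and bound the height of a space by a rank of ordinal functions. Section \ref{sec:diag} contains the construction from the diagonalization principle and completes the proof of Theorem \ref{thm:second}. In Section \ref{sec:forcing}, we analyse patterns of agreement in a Mitchell extension. Section \ref{sec:bound} combines this analysis with the rank to prove Theorem \ref{thm:main}. We close with some questions.

\section{A translation}\label{sec:translation}

We use the following standard facts about an LCS space $X$. The compact open sets form a base, and $I(X)$ is dense. Open and closed subspaces are LCS spaces, and the levels of an open subspace are the traces of the levels of $X$. A non-empty compact scattered space has successor height and a finite top level. Every neighbourhood of a point $x\in I_\alpha(X)$ contains infinitely many points of each lower level, and it contains a compact open set $K$ with $K\cap X^{(\alpha)}=\{x\}$. Since $K$ is the closure of $K\cap I(X)$, it follows that $|X|\leq 2^{|I(X)|}$.

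\begin{definition}
\begin{enumerate}
\item We let $\calR(X)=\{K\cap I(X): K\subseteq X\text{ is compact and open}\}$.
\item A sequence $\langle U_n:n<\omega\rangle$ of subsets of a set $I$ is \emph{independent} if for all $n<\omega$ and $\epsilon\colon n\to 2$, there is $z\in I$ such that, for all $i<n$, we have $z\in U_i$ if and only if $\epsilon(i)=1$.
\end{enumerate}
\end{definition}

In other words, the characteristic functions of an independent sequence realize every finite pattern of agreement and disagreement. The next fact is well known.

\begin{lemma}\label{lem:noind}
If $X$ is an LCS space, then $\calR(X)$ contains no independent sequence.
\end{lemma}

\begin{proof}
Suppose that the compact open sets $K_n$ have independent traces on $I(X)$. Given $n>0$ and $\epsilon\colon n\to2$ with $\epsilon(0)=1$, let $K_\epsilon$ be the non-empty compact open set of points that realize the pattern $\epsilon$. Choose $\epsilon$ so that the height of $K_\epsilon$ is minimal and, subject to this, its top level is as small as possible. The set $K_\epsilon$ is the disjoint union of $K_{\epsilon\cat0}$ and $K_{\epsilon\cat1}$, and one of these contradicts the choice of $\epsilon$.
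\end{proof}

Our second tool is a version of the rank of Galvin and Hajnal \cite{GH}.

\begin{definition}
Let $I$ be a set, and let $[I]^{\leq\omega}$ be the set of its countable subsets. Given ordinal-valued functions $f,g$ on $[I]^{\leq\omega}$, we write $g<^*f$ if there is $a_0\in[I]^{\leq\omega}$ such that $g(a)<f(a)$ for all countable $a$ with $a_0\subseteq a\subseteq I$. This relation is well-founded. Given a set $\calH$ of such functions and $f\in\calH$, we define
\[
\|f\|=\sup\{\|g\|+1: g\in\calH,\ g<^*f\}\quad\text{and}\quad\rk(\calH)=\{\|f\|:f\in\calH\}.
\]
Note that $\rk(\calH)$ is an ordinal.
\end{definition}

Given an LCS space $X$ and a countable set $b\subseteq I(X)$, let $h(b)$ be the height of the closure $\overline b$. The isolated points of $\overline b$ are the elements of $b$, and therefore $h(b)<(2^{\aleph_0})^+$. For $U\subseteq I(X)$, define a function $h_U$ on $[I(X)]^{\leq\omega}$ by $h_U(a)=h(U\cap a)$.

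\begin{lemma}\label{lem:rank}
Let $X$ be an LCS space and let $\calH$ be a set of ordinal-valued functions on $[I(X)]^{\leq\omega}$. Assume that $\calH$ is closed under pointwise minima of $\omega$-sequences and contains $h_U$ for every $U\in\calR(X)$. Then $\hgt(X)\leq\rk(\calH)$.
\end{lemma}

\begin{proof}
We begin with a property of the rank.

\begin{claim*}
If $f_n\in\calH$ and $\|f_n\|\geq\alpha$ for all $n<\omega$, then $\|\min_nf_n\|\geq\alpha$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use induction on $\alpha$. Given $\beta<\alpha$, choose $g_n<^*f_n$ in $\calH$ with $\|g_n\|\geq\beta$. The union of the countable sets witnessing these inequalities witnesses $\min_ng_n<^*\min_nf_n$. By induction, we have $\|\min_ng_n\|\geq\beta$.
\end{proof}

For compact open $K$, we write $h_K$ for $h_{K\cap I(X)}$. It suffices to show, by induction on $\alpha$, that $\|h_K\|\geq\alpha$ whenever $K$ meets $I_\alpha(X)$.

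Fix $\beta<\alpha$. Choose distinct points $x_n\in K\cap I_\beta(X)$ and compact open sets $K_n\subseteq K$ with $K_n\cap X^{(\beta)}=\{x_n\}$. By removing from each set the earlier ones, we can make the $K_n$ pairwise disjoint. The induction hypothesis and the claim give $\|\min_nh_{K_n}\|\geq\beta$.

Let $a\subseteq I(X)$ be any countable set that meets every $K_n$, and let $L$ be the closure of $K\cap a$. Then $L$ is compact, and the sets $L\cap K_n=\overline{K_n\cap a}$ are non-empty, pairwise disjoint and clopen in $L$. Let $\gamma+1$ be the least of their heights. Each of them meets $I_\gamma(L)$, so this level is infinite. Hence $\hgt(L)>\gamma+1$, that is, $h_K(a)>\min_nh_{K_n}(a)$. This shows that $\min_nh_{K_n}<^*h_K$, and so $\|h_K\|>\beta$.
\end{proof}

\begin{corollary}\label{cor:GCH}
If $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=\kappa^+$, then the heights of LCS spaces with $\kappa$ isolated points are bounded below $\kappa^{++}$.
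\end{corollary}

\begin{proof}
Let $\calH$ be the set of all functions from $[\kappa]^{\leq\omega}$ to $\kappa^+$. Then $|\calH|=\kappa^+$ and hence $\rk(\calH)<\kappa^{++}$. Since $2^{\aleph_0}\leq\kappa$, Lemma \ref{lem:rank} applies with this $\calH$ to every LCS space $X$ with $I(X)=\kappa$.
\end{proof}

\section{Diagonalization and tall spaces}\label{sec:diag}

We only need the following part of the principle isolated in \cite{LS}.

\begin{definition}
Given an infinite cardinal $\kappa$, let $(\mathrm D_\kappa)$ be the following statement. For every set $\mathcal F$ of at most $\kappa$ functions from $\kappa$ to $\kappa$, there is $g\colon\kappa\to\kappa$ such that $\{\xi<\kappa:f(\xi)=g(\xi)\}$ is finite for all $f\in\mathcal F$.
\end{definition}

\begin{theorem}[{\cite[Sections 3 and 4]{LS}}]\label{thm:LS}
$\BPFA$ implies $(\mathrm D_{\omega_1})$. Moreover, if $\CH$ holds, then $(\mathrm D_{\omega_1})$ is forced by a proper partial order with the $\aleph_2$-chain condition.
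\end{theorem}

Applying $(\mathrm D_\kappa)$ recursively gives $\kappa^+$ functions any two of which agree on a finite set. Their graphs yield $\kappa^+$ subsets of $\kappa$ of size $\kappa$ with pairwise finite intersections, that is, a strongly almost disjoint family as studied in \cite{Ba}. This family is all that the construction uses. For $\kappa=\omega$, gluing along almost disjoint families appears in \cite{JSSS}, and spaces of all heights below $\omega_2$ are constructed in \cite{JW,JSW}.

\begin{lemma}\label{lem:rho}
For every $\eta<\kappa^{++}$, there are ordinals $\rho(\alpha)<\alpha$, for $\alpha<\eta$ of cofinality $\kappa^+$, such that each ordinal lies in only finitely many of the intervals $(\rho(\alpha),\alpha)$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. A successor step adds at most one interval. If $\eta$ is a limit, fix a continuous increasing cofinal sequence $\langle\eta_\xi:\xi<\cf\eta\rangle$ with $\eta_0=0$. Since $\cf\eta\leq\kappa^+$, each $\alpha<\eta$ of cofinality $\kappa^+$ lies in some interval $(\eta_\xi,\eta_{\xi+1}]$. Let $\rho(\alpha)$ be the maximum of $\eta_\xi$ and the value assigned to $\alpha$ by a fixed solution for $\eta_{\xi+1}+1$.
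\end{proof}

\begin{theorem}\label{thm:construction}
Assume $(\mathrm D_\kappa)$. If $0<\eta<\kappa^{++}$ and $f\colon\eta\to\{\kappa,\kappa^+\}$ satisfies $f(0)=\kappa$, then $f$ is the cardinal sequence of an LCS space.
\end{theorem}

\begin{proof}
We use induction on $\eta$. Fix $\rho$ as in Lemma \ref{lem:rho}, and put $Z=\{(\alpha,\xi):\alpha<\eta,\ \xi<f(\alpha)\}$. We call $\alpha$ the \emph{rank} of $(\alpha,\xi)$. Since $|Z|\leq\kappa^+$, we can choose sets $A_\zeta\subseteq\kappa$ for $\zeta\in Z$ with pairwise finite intersections, such that $A_\zeta$ is empty if $\zeta$ has rank $0$ and has size $\kappa$ otherwise.

To each $\zeta=(\alpha,\xi)$, we assign a compact scattered space $K_\zeta$ and a map $e_\zeta$ from $A_\zeta$ to elements of $Z$ of smaller rank. If $\alpha=0$, then $K_\zeta$ is a single point. Otherwise, $A_\zeta$ will be the set of isolated points of $K_\zeta$, and there are two types.
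\begin{itemize}
\item \emph{Type $0$: $\alpha$ is a limit of cofinality at most $\kappa$.} Let $K_\zeta$ be the one-point compactification of the discrete space $A_\zeta$. Choose $e_\zeta$ so that the ranks of its values are cofinal in $\alpha$.
\item \emph{Type $1$: $\alpha$ is a successor or has cofinality $\kappa^+$.} In the first case, put $\beta_\zeta=\alpha-1$. In the second case, let $\beta_\zeta$ be the $\xi$-th term of a fixed strictly increasing cofinal $\kappa^+$-sequence in $(\rho(\alpha),\alpha)$. Let $e_\zeta$ be constant with value $(\beta_\zeta,0)$, and write $\alpha=\beta_\zeta+\gamma$. By induction, there is an LCS space of height $\gamma$ all of whose levels have size $\kappa$. Let $K_\zeta$ be its one-point compactification. The new point is the only point of level $\gamma$.
\end{itemize}

Let $X$ consist of all triples $(s,\zeta,x)$ with $s\in\kappa^{<\omega}$, $\zeta\in Z$ and $x\in K_\zeta\setminus A_\zeta$. By recursion on the rank of $\zeta$, we define, for clopen $E\subseteq K_\zeta$,
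\[
[s,\zeta,E]=\{(s,\zeta,x):x\in E\setminus A_\zeta\}\ \cup\bigcup_{i\in E\cap A_\zeta}[s\cat i,e_\zeta(i)],
\]
where $[s,\zeta]$ abbreviates $[s,\zeta,K_\zeta]$. An induction shows that if $(s,\zeta,x)\in[s',\zeta',E']$ and $(s,\zeta)\neq(s',\zeta')$, then $[s,\zeta]\subseteq[s',\zeta',E']$. Hence these sets form a base for a topology on $X$, and the sets $[s,\zeta,E]$ with $x\in E$ form a neighbourhood base at $(s,\zeta,x)$.

\begin{claim*}
$X$ is Hausdorff, and every set $[s,\zeta,E]$ is compact.
\end{claim*}

\begin{proof}[Proof of the Claim]
Consider distinct points $(s,\zeta,x)$ and $(s',\zeta',x')$. If $(s,\zeta)=(s',\zeta')$, then a clopen partition of $K_\zeta$ separates them. If $s$ and $s'$ are incomparable, then $[s,\zeta]$ and $[s',\zeta']$ are disjoint. Otherwise, by symmetry, either $s\subsetneq s'$, or $s=s'$ and $\zeta\neq\zeta'$. Put $F=A_\zeta\cap\{s'(|s|)\}$ in the first case and $F=A_\zeta\cap A_{\zeta'}$ in the second. Then $F$ is a finite set of isolated points of $K_\zeta$, and $[s,\zeta,K_\zeta\setminus F]$ is a neighbourhood of the first point that is disjoint from $[s',\zeta']$.

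Compactness follows by induction on the rank of $\zeta$. Fix an open cover of $[s,\zeta,E]$. Finitely many clopen sets $E_k\subseteq E$ cover the compact set $E\setminus A_\zeta$ and have the property that each $[s,\zeta,E_k]$ lies in a member of the cover. They miss only finitely many $i\in E\cap A_\zeta$, and the corresponding sets $[s\cat i,e_\zeta(i)]$ are compact.
\end{proof}

\begin{claim*}
If $\zeta$ has rank $\alpha$, then $[s,\zeta]$ is scattered of height $\alpha+1$, and its top level consists of one point of the form $(s,\zeta,x)$. If $\zeta$ has Type $1$, $\delta>0$ and $x\in I_\delta(K_\zeta)$, then $(s,\zeta,x)$ has level $\beta_\zeta+\delta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use induction on $\alpha$; the case $\alpha=0$ is clear. In Type $0$, the space $[s,\zeta]$ is the one-point compactification of a sum of compact spaces whose top levels are cofinal in $\alpha$. In Type $1$, each set $[s\cat i,e_\zeta(i)]$ has a single top point, of level $\beta_\zeta$. Every point $(s,\zeta,x)$ is a limit of these top points. So the $\beta_\zeta$-th derivative of $[s,\zeta]$ consists of the top points and the points $(s,\zeta,x)$, and it is canonically homeomorphic to $K_\zeta$.
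\end{proof}

Thus $X$ is an LCS space of height $\eta$. Fix $\gamma<\eta$. The indices of rank $\gamma$ contribute $\kappa\cdot f(\gamma)=f(\gamma)$ points to $I_\gamma(X)$. Every other point of this level comes from an index $\zeta=(\alpha,\xi)$ with $\cf\alpha=\kappa^+$ and $\rho(\alpha)<\beta_\zeta<\gamma<\alpha$. There are finitely many such $\alpha$, and for each of them at most $\kappa$ such $\xi$. Each of these indices contributes at most $\kappa$ points. Hence $|I_\gamma(X)|=f(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Part (1) is a case of Corollary \ref{cor:GCH}. Now assume $\BPFA$. Theorems \ref{thm:LS} and \ref{thm:construction} show that all listed sequences occur. Conversely, $\BPFA$ implies $2^{\aleph_0}=\aleph_2$ by \cite{Mo}, and it implies $2^{\aleph_1}=2^{\aleph_0}$ because it includes $\mathrm{MA}_{\aleph_1}$. So an LCS space with $\aleph_1$ isolated points has size at most $\aleph_2$.
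\end{proof}

\section{Forcing with an inaccessible cardinal}\label{sec:forcing}

In this section and the next, $\nu$ and $\lambda$ are as in Theorem \ref{thm:main}, and $\kappa=\nu^+$. We use a form of Mitchell's forcing \cite{Mi} (see also \cite{Ab}).

For $S\subseteq\lambda$, let $\AAA_S$ be the set of partial functions from $S\times\nu$ to $2$ of size less than $\nu$, ordered by reverse inclusion, and put $\AAA=\AAA_\lambda$. We write $p\res S$ for $p\res(S\times\nu)$. The \emph{support} of $p$ is the least set $S$ with $p\in\AAA_S$.

\begin{definition}
\begin{enumerate}
\item A \emph{term} is a function $t$ on $\lambda$ with the following properties. Each $t(\alpha)$ is a nice $\AAA_{\alpha+1}$-name for a subset of $\kappa\times(\alpha+1)$ that is forced to be a function of size at most $\nu$. The \emph{support} $\{\alpha:t(\alpha)\neq\emptyset\}$ has size at most $\nu$.
\item The conditions in $\MMM$ are the pairs $(p,t)$, where $p\in\AAA$ and $t$ is a term. We have $(p',t')\leq(p,t)$ if $p'\supseteq p$ and $p'\res(\alpha+1)\Vdash t'(\alpha)\supseteq t(\alpha)$ for all $\alpha<\lambda$.
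\item Given terms $t$ and $t'$, we write $t'\preceq t$ if $(\emptyset,t')\leq(\emptyset,t)$.
\end{enumerate}
\end{definition}

Names defined by cases or by unions are tacitly replaced by equivalent nice names. Taking unions shows that every $\preceq$-decreasing sequence of at most $\nu$ terms has a lower bound.

For $\beta<\lambda$, let $\MMM_\beta$ be the suborder of conditions whose two supports are contained in $\beta$, and let $w\res\beta\in\MMM_\beta$ be the obvious restriction of $w\in\MMM$. When $\beta$ is fixed and $s\in\MMM_\beta$, we let $s\cat w$ be the condition that agrees with $s$ on the coordinates below $\beta$ and with $w$ on the others. If $s\leq w\res\beta$, then $s\cat w\leq w$.

The next lemma is the feature of $\MMM$ that drives the argument. Different extensions of a term can be merged, provided that they are placed under incompatible Cohen conditions.

\begin{lemma}\label{lem:mix}
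Let $t$ be a term, let $\beta<\lambda$, and let $w_i=(p_i,t_i)\leq(\emptyset,t)$ for $i<n<\omega$. Assume that the conditions $w_i\res\beta$ are all equal and that the conditions $p_i\res\{\beta\}$ are pairwise incompatible. Then there is $\bar t\preceq t$ with $(p_i,\bar t)\leq w_i$ for all $i<n$.
\end{lemma}

\begin{proof}
Let $\bar t(\alpha)$ name $t_i(\alpha)$ if $p_i\res(\alpha+1)$ belongs to the generic filter, and $t(\alpha)$ if there is no such $i$. For $\alpha<\beta$, the $n$ prescriptions are the same. For $\alpha\geq\beta$, at most one of them applies. Since $p_i\res(\alpha+1)$ forces $t_i(\alpha)\supseteq t(\alpha)$, we have $\bar t\preceq t$.
\end{proof}

If $G$ is $\MMM$-generic over $V$, we put $G_\beta=G\cap\MMM_\beta$ and $A^\beta=\{p\res[\beta,\lambda):(p,t)\in G\}$. We also put $N_\beta=V[G_\beta][A^\beta]$. The models $N_\beta$ increase with $\beta$. The following facts are standard.

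\begin{proposition}\label{prop:basic}
Let $G$ be $\MMM$-generic over $V$.
\begin{enumerate}
\item $V[G]$ has no new sequences of ordinals of length less than $\nu$. The cardinal $\kappa$ is preserved, and $\lambda=\kappa^+$ in $V[G]$.
\item For $\beta<\lambda$, the cardinal $\lambda$ is inaccessible in $V[G_\beta]$, and $A^\beta$ is $\AAA_{\lambda\setminus\beta}$-generic over $V[G_\beta]$.
\item Every subset of $\kappa$ in $V[G]$ belongs to some $V[G_\beta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the case $n=1$ of Lemma \ref{lem:mix}, $\MMM$ is a projection of the product of $\AAA$ and the order $\preceq$. The first factor is ${<}\nu$-closed and $\kappa$-cc, and the second is ${<}\kappa$-closed. So no short sequences are added, and $\kappa$ is preserved by Easton's lemma. We have $|\MMM_\beta|<\lambda$ for all $\beta<\lambda$, and a $\Delta$-system argument shows that $\MMM$ is $\lambda$-cc. This gives (3). The terms at coordinate $\alpha$ add a map from a subset of $\kappa$ onto $\alpha+1$, which completes (1). Finally, $(p,t)\mapsto((p,t)\res\beta,\,p\res[\beta,\lambda))$ is a projection onto $\MMM_\beta\times\AAA_{\lambda\setminus\beta}$, which gives (2).
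\end{proof}

We will use the following closure argument twice.

\begin{lemma}\label{lem:close}
Let $(p^*,t^*)\in\MMM$. Let $\Phi(x,y,t)$ be a property of finite sequences $x,y$ from $\AAA$ and terms $t$ that is preserved when $t$ decreases in $\preceq$. Assume that for all $x$ and all $t\preceq t^*$, there are $y$ and $\bar t\preceq t$ with $\Phi(x,y,\bar t)$.

Then there are $t\preceq t^*$ and $S\in[\lambda]^{\leq\nu}$ with $p^*\in\AAA_S$ such that, for every $x$ from $\AAA_S$, there is $y$ from $\AAA_S$ with $\Phi(x,y,t)$.
\end{lemma}

\begin{proof}
Build increasing sets $S_\iota$ of size at most $\nu$ and decreasing terms $t_\iota$ for $\iota\leq\nu$, starting with the support of $p^*$ and with $t^*$. At limits, take unions and lower bounds. There are at most $\nu^{<\nu}=\nu$ finite sequences from $\AAA_{S_\iota}$. To obtain $t_{\iota+1}$, apply the assumption to them one after another, again taking lower bounds at limits. To obtain $S_{\iota+1}$, add the supports of the witnesses. Since $\nu$ is regular, $S_\nu$ and $t_\nu$ are as required.
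\end{proof}

\begin{definition}
Let $\beta<\lambda$ and let $\dot U$ be an $\MMM$-name for a subset of $\kappa$. A condition $(p,t)$ is \emph{free for $\dot U$ over $\beta$} if there is $S\in[\lambda]^{\leq\nu}$ with $p\in\AAA_S$ and the following property.

Suppose that $0<n<\omega$, that $p_0,\dots,p_{n-1}\in\AAA_S$ extend $p$ and have the same restriction to $\beta$, and that $\epsilon\colon n\to2$. Then there are $z<\kappa$ and $p_i'\supseteq p_i$ in $\AAA_S$, again with the same restriction to $\beta$, such that
\[
(p_i',t)\Vdash z\in\dot U\ \text{ if }\epsilon(i)=1,\qquad (p_i',t)\Vdash z\notin\dot U\ \text{ if }\epsilon(i)=0.
\]
\end{definition}

\begin{lemma}\label{lem:dichotomy}
Let $\beta<\lambda$ and let $\dot U$ be a name for a subset of $\kappa$. Every condition $w$ has an extension that is free for $\dot U$ over $\beta$ or forces $\dot U\in N_\beta$.
\end{lemma}

\begin{proof}
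We write $(p',t')\leq^*(p,t)$ if $(p',t')\leq(p,t)$ and $p'\res[\beta,\lambda)=p\res[\beta,\lambda)$.

Let $(p,t)\in\MMM$, and let $Q\subseteq\AAA_{\lambda\setminus\beta}$ be a finite set of extensions of $p\res[\beta,\lambda)$. Let $E(Q)$ be the union of the supports of the elements of $Q$. We say that $(p,t)$ is \emph{$Q$-rigid} if the following holds for all $z<\kappa$:
\begin{quote}
Whenever $w'=(p',t')\leq(p,t)$ satisfies $p'\res E(Q)=p\res E(Q)$ and forces $z\in\dot U$, there are $s\leq w'\res\beta$ in $\MMM_\beta$ and $q\in Q$ such that $s\cat(q,t)$ forces $z\in\dot U$.
\end{quote}
If $(p,t)$ is $Q$-rigid and $(p,\bar t)\leq(p,t)$, then $(p,\bar t)$ is also $Q$-rigid. Indeed, the Cohen part of $s\cat(q,\bar t)$ extends $p$, and so $s\cat(q,\bar t)\leq s\cat(q,t)$.

\medskip
\noindent\emph{Case 1: There is $(p^*,t^*)\leq w$ such that no $\leq^*$-extension of $(p^*,t^*)$ is $Q$-rigid for any $Q$.}

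\begin{claim*}
Let $t\preceq t^*$ and $\epsilon\colon n\to2$ with $n>0$, and let $p_0,\dots,p_{n-1}\in\AAA$ extend $p^*$ and have the same restriction to $\beta$. Then there are $\bar t\preceq t$, $z<\kappa$ and $p_i'\supseteq p_i$ with the same restriction to $\beta$ such that $(p_i',\bar t)$ forces $z\in\dot U$ if $\epsilon(i)=1$, and forces $z\notin\dot U$ if $\epsilon(i)=0$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By extending the $p_i$ at coordinate $\beta$, we may assume that the conditions $p_i\res\{\beta\}$ are pairwise incompatible. Put $Q=\{p_i\res[\beta,\lambda):i<n\}$ and
\[
v=\bigl(p_0\res\beta\cup p^*\res[\beta,\lambda),\,t\bigr).
\]
Then $v\leq^*(p^*,t^*)$, so $v$ is not $Q$-rigid. Hence there are $z<\kappa$ and $w'=(p',t')\leq v$ such that
\begin{itemize}
\item $p'\res E(Q)=p^*\res E(Q)$ and $w'\Vdash z\in\dot U$, and
\item no condition $s\cat(p_i,t)$ with $s\leq w'\res\beta$ and $i<n$ forces $z\in\dot U$.
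\end{itemize}
Note that $p'\cup p_i$ is a function for each $i$. Below $\beta$, the condition $p'$ extends $p_i$. From $\beta$ on, the support of $p_i$ lies in $E(Q)$, where $p'$ agrees with $p^*\subseteq p_i$.

We define conditions $s_0\geq\dots\geq s_n$ in $\MMM_\beta$ and $v_i\leq(p_i,t)$, starting with $s_0=w'\res\beta$. If $\epsilon(i)=1$, let $v_i=s_i\cat(p'\cup p_i,t')$. This extends $w'$, so it forces $z\in\dot U$. If $\epsilon(i)=0$, let $v_i$ be an extension of $s_i\cat(p_i,t)$ that forces $z\notin\dot U$. In both cases, put $s_{i+1}=v_i\res\beta$.

The conditions $s_n\cat v_i$ extend the $v_i$ and satisfy the assumptions of Lemma \ref{lem:mix}. Let $p_i'$ be their Cohen parts, and let $\bar t$ be the term given by that lemma.
\end{proof}

Given $p_0,\dots,p_{n-1}$, we can apply the claim to the finitely many patterns $\epsilon$ in succession. So Lemma \ref{lem:close} yields $t\preceq t^*$ and a set $S$ witnessing that $(p^*,t)$ is free for $\dot U$ over $\beta$.

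\medskip
\noindent\emph{Case 2: Every extension of $w$ has a $\leq^*$-extension that is $Q$-rigid for some $Q$.}

Let $p$ be the Cohen part of $w$. By the case $n=1$ of Lemma \ref{lem:mix} and the persistence of rigidity, we can apply Lemma \ref{lem:close} to obtain a condition $(p,t)\leq w$ and $S\in[\lambda]^{\leq\nu}$ with $p\in\AAA_S$ and the following property. For every $x\supseteq p$ in $\AAA_S$, there are $\bar x\supseteq x$ in $\AAA_S$ and $Q\subseteq\AAA_S$ such that $\bar x\res[\beta,\lambda)=x\res[\beta,\lambda)$ and $(\bar x,t)$ is $Q$-rigid.

\begin{claim*}
If $w'=(p',t')\leq(p,t)$ forces $z\in\dot U$, then so does $(w'\res\beta)\cat(p',t)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $v=(p'',t'')$ be any extension of $(w'\res\beta)\cat(p',t)$. It suffices to find a condition compatible with $v$ that forces $z\in\dot U$.

Take $\bar x$ and $Q$ for $x=p''\res S$. Let $u$ be the condition whose Cohen part is $p''\cup\bar x$ and whose term agrees with $t''$ below $\beta$ and with $t'$ from $\beta$ on. Then $u\leq w'$, so $u$ forces $z\in\dot U$ and $u\leq(\bar x,t)$. The Cohen part of $u$ agrees with $\bar x$ on $S\supseteq E(Q)$. By rigidity, there are $s\leq u\res\beta$ and $q\in Q$ such that $s\cat(q,t)$ forces $z\in\dot U$.

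Now $s\leq v\res\beta$, and $q\in\AAA_{S\setminus\beta}$ extends $p''\res(S\setminus\beta)$. Hence $s\cat(q\cup p'',t'')$ is a common extension of $s\cat(q,t)$ and $v$.
\end{proof}

Let $G$ be generic with $(p,t)\in G$. If $s\in G_\beta$ and $q\in A^\beta$, then $s\cat(q,t)\in G$. Together with the claim, this shows that
\[
\dot U^G=\{z<\kappa:\exists s\in G_\beta\ \exists q\in A^\beta\ \ s\cat(q,t)\Vdash z\in\dot U\}.
\]
The forcing relation here is that of $V$, so this set belongs to $N_\beta$.
\end{proof}

We can now prove the central property of the model. The idea of contradicting scatteredness with an independent sequence obtained from isomorphic names was used for other forcings by Kunen \cite{Ku}.

\begin{theorem}\label{thm:structure}
Let $G$ be $\MMM$-generic over $V$. In $V[G]$, let $\calR$ be a family of subsets of $\kappa$ that contains no independent sequence. Then $\calR\subseteq N_\beta$ for some $\beta<\lambda$.
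\end{theorem}

\begin{proof}
Let $w^*\in G$ force that $\dot\calR$ is such a family, where $\dot\calR^G=\calR$. By Lemma \ref{lem:dichotomy} and genericity, it suffices to prove the following claim in $V$.

\begin{claim*}
There is $\beta<\lambda$ such that no $w\leq w^*$ is free over $\beta$ for a name $\dot U$ with $w\Vdash\dot U\in\dot\calR$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose not. For each $\beta<\lambda$ of cofinality $\kappa$, choose such a name $\dot U_\beta$, a condition $w_\beta=(p_\beta,t_\beta)$, and a set $S_\beta$ witnessing freeness. Define a partial function $d_\beta$ from $\AAA_{S_\beta}\times\kappa$ to $2$ as follows. Let $d_\beta(q,z)=1$ if $(q,t_\beta)$ forces $z\in\dot U_\beta$, and let $d_\beta(q,z)=0$ if it forces $z\notin\dot U_\beta$.

The set $S_\beta\cap\beta$ and the supports of $w_\beta\res\beta$ are bounded in $\beta$. Moreover, up to order isomorphisms of the sets $S_\beta$, there are at most $2^\kappa<\lambda$ triples $(S_\beta,p_\beta,d_\beta)$. By Fodor's lemma and the inaccessibility of $\lambda$, there are $\beta_0<\beta_1<\cdots$ such that:
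\begin{itemize}
\item The condition $w_{\beta_n}\res\beta_n$ and the set $R=S_{\beta_n}\cap\beta_n$ do not depend on $n$.
\item The set $S_{\beta_n}$ and the supports of $w_{\beta_n}$ are contained in $\beta_{n+1}$.
\item There is an order isomorphism $\pi_n\colon S_{\beta_0}\to S_{\beta_n}$ that carries $p_{\beta_0}$ to $p_{\beta_n}$ and $d_{\beta_0}$ to $d_{\beta_n}$.
\end{itemize}
Each $\pi_n$ fixes $R$ pointwise, and the sets $S_{\beta_n}\setminus R$ are pairwise disjoint. Since $\nu$ is uncountable, the union of the $w_{\beta_n}$ is a condition $w$ that extends all of them. We show that $w$ forces $\langle\dot U_{\beta_n}:n<\omega\rangle$ to be independent, which contradicts the choice of $w^*$.

Fix $(p,t)\leq w$, $n>0$ and $\epsilon\colon n\to2$. For $i<n$, put $r_i=\pi_i^{-1}(p\res S_{\beta_i})$. These elements of $\AAA_{S_{\beta_0}}$ extend $p_{\beta_0}$, and they all have the restriction $p\res R$ to $\beta_0$. Freeness of $w_{\beta_0}$ gives $z<\kappa$ and $r_i'\supseteq r_i$ in $\AAA_{S_{\beta_0}}$ that agree on $R$ and satisfy $d_{\beta_0}(r_i',z)=\epsilon(i)$. Then
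\[
p'=p\cup\bigcup_{i<n}\pi_i(r_i')
\]
is a function, and $(p',t)\leq(\pi_i(r_i'),t_{\beta_i})$ for all $i<n$. Since $d_{\beta_i}(\pi_i(r_i'),z)=\epsilon(i)$, the condition $(p',t)\leq(p,t)$ forces that $z$ realizes the pattern $\epsilon$.
\end{proof}

The theorem follows.
\end{proof}

\section{The bound on the height}\label{sec:bound}

Let $G$ be $\MMM$-generic over $V$. By Proposition \ref{prop:basic}, the set $P=[\kappa]^{\leq\omega}$ is the same in $V$ and in $V[G]$. It has size $\kappa$, because $\nu^{\aleph_0}=\nu$. In $V[G]$, we also have $2^{\aleph_0}\leq\nu$.

The last ingredient is that the models $N_\beta$ contain only functions of bounded rank. The proof is the isomorphism of names argument that Kunen \cite{KuT} used for well-orderings in Cohen extensions.

\begin{lemma}\label{lem:cohen}
Let $\beta<\lambda$, and let $\calH$ be the set of all functions from $P$ to $\kappa$ that belong to $N_\beta$. Then $\rk(\calH)<\lambda$.
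\end{lemma}

\begin{proof}
Work in $W=V[G_\beta]$. There, $\AAA_{\lambda\setminus\beta}$ is the usual forcing for adding $\lambda$ Cohen subsets of $\nu$, and it has the $\kappa$-chain condition. In its generic extensions, the set of all functions from $P$ to $\kappa$ and the rank function on this set are definable from $\kappa$.

Given a nice name $\dot f$ for a subset of $P\times\kappa$, let $O(\dot f)$ be the set of all ordinals $\alpha$ such that some condition forces that $\dot f$ is a function from $P$ to $\kappa$ of rank $\alpha$. By the chain condition, $|O(\dot f)|\leq\nu$. Every permutation $\pi$ of $\lambda\setminus\beta$ induces an automorphism of the forcing, and $O(\pi\dot f)=O(\dot f)$.

Fix $S\subseteq\lambda\setminus\beta$ of size $\kappa$. Each nice name as above involves at most $\kappa$ coordinates, so some permutation turns it into a nice $\AAA_S$-name. There are at most $2^\kappa<\lambda$ of these. Hence the union $O$ of all sets $O(\dot f)$ has size less than $\lambda$.

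Since $N_\beta$ is a generic extension of $W$ by this forcing, the ordinal $\rk(\calH)$ is a subset of $O$. As $\lambda$ is a cardinal in $V[G]$, it follows that $\rk(\calH)<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:basic}, it remains to consider an LCS space $X$ in $V[G]$ with at most $\kappa$ isolated points and to show that $\hgt(X)<\lambda$. After adding a clopen discrete set, we may assume that $I(X)=\kappa$.

Let $h$ be the function from Section \ref{sec:translation} that assigns to each $b\in P$ the height of $\overline b$. Its values are less than $(2^{\aleph_0})^+\leq\kappa$. So $h$ is coded by a subset of $\kappa$, and it belongs to $V[G_\beta]$ for all large $\beta<\lambda$. By Lemma \ref{lem:noind} and Theorem \ref{thm:structure}, we also have $\calR(X)\subseteq N_\beta$ for all large $\beta<\lambda$. Fix $\beta$ with both properties, and let $\calH$ be as in Lemma \ref{lem:cohen}.

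For $U\in\calR(X)$, the function $h_U$ is defined from $h$ and $U$, and so $h_U\in\calH$. The set $\calH$ can be well-ordered in $N_\beta$, and $V[G]$ has no new countable sequences of ordinals. So every $\omega$-sequence from $\calH$ in $V[G]$ belongs to $N_\beta$, and its pointwise minimum belongs to $\calH$. Lemmas \ref{lem:rank} and \ref{lem:cohen} now give
\[
\hgt(X)\leq\rk(\calH)<\lambda.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:equi}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC$ + ``there is an inaccessible cardinal''.
\item $\ZFC$ + ``no LCS space with $\aleph_2$ isolated points has height $\omega_3$''.
\end{enumerate}
\end{corollary}

\begin{proof}
Given an inaccessible cardinal, pass to $L$ and apply Theorem \ref{thm:main} with $\nu=\omega_1$.

Conversely, put $\mu=\omega_2$ and assume that $\omega_3$ is not inaccessible in $L$. Then $\omega_3$ is the successor in $L$ of some ordinal of cardinality $\mu$. Let $B\subseteq\mu$ code a well-ordering of that type. In $L[B]$, the successor of $\mu$ is the true $\omega_3$, and the usual condensation argument gives $\mu^{<\mu}=\mu$. By Theorem \ref{thm:JSSS}, the model $L[B]$ contains an LCS space $X$ of height $\omega_3$ with $\mu$ isolated points.

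In $V$, give $X$ the topology generated by its open sets from $L[B]$. This space is Hausdorff and has the same levels, since derivatives can be computed from a base. Each non-empty compact open set $K$ from $L[B]$ remains compact, by induction on its height. Indeed, given an open cover, choose for each of the finitely many top points of $K$ a compact open neighbourhood from $L[B]$ inside a member of the cover. What remains of $K$ is a compact open set from $L[B]$ of smaller height. So $X$ is an LCS space in $V$.

Therefore (2) implies that $\omega_3$ is inaccessible in $L$.
\end{proof}

\section{Concluding remarks and open questions}

By Theorem \ref{thm:JSSS}, a space of height $\omega_3$ with $\aleph_2$ isolated points exists if $2^{\aleph_0}\geq\aleph_3$ or $2^{\aleph_1}=\aleph_2$. The model of Theorem \ref{thm:main} for $\nu=\omega_1$ satisfies $\CH$ and $2^{\aleph_1}=\aleph_3$. In it, the heights of LCS spaces with $\aleph_2$ isolated points are exactly the non-zero ordinals below $\omega_3$.

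The proof also shows why $\aleph_1$ behaves differently. For $\nu=\omega$, Mitchell's forcing adds $\lambda$ reals. The function $h$ then need not belong to any of the models $V[G_\beta]$, and indeed the second part of Theorem \ref{thm:JSSS} produces tall spaces with only countably many isolated points. One value of the continuum is covered neither by that theorem nor by our model.

\begin{question}
Is it consistent that $2^{\aleph_0}=\aleph_2$ and no LCS space with $\aleph_2$ isolated points has height $\omega_3$?
\end{question}

Our forcing treats one cardinal at a time, and this cardinal has to be the successor of a regular cardinal. Both limitations suggest test problems.

\begin{question}
Relative to large cardinals, are the following statements consistent?
\begin{enumerate}
\item For all $n$ with $2\leq n<\omega$, every LCS space with $\aleph_n$ isolated points has height less than $\omega_{n+1}$.
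\item Every LCS space with $\aleph_{\omega+1}$ isolated points has height less than $\omega_{\omega+2}$.
\end{enumerate}
\end{question}

\end{document}
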